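\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mleq}{<_{\max}}
\newcommand{\F}{\mathbb F}

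\title[Overgroups of second maximal and $t$-maximal subgroups]{The maximal overgroups of the second maximal and $t$-maximal subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, and let $H$ be obtained from $G$ by passing $t$ times to a maximal subgroup. We prove that, for every $n$ exceeding an absolute constant, $H$ lies in at most $1+n+\cdots+n^{t-1}$ maximal subgroups of index at most $n$. Equality is possible for every $t$ and every prime power $n$. The case $t=2$ answers a question of Flavell from 1995 affirmatively, with at most finitely many exceptions for $G/\Core_G(H)$; the answer was previously known for solvable groups. When this quotient is not solvable, we improve Flavell's bound by a power of $n$.

The main step is to show that every second maximal subgroup of a monolithic group with non-abelian socle contains an element fixing at most $n^{1-\delta}$ points in each faithful primitive action of degree $n$. We also give applications to random generation.
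\end{abstract}

\maketitle

\section{Introduction}

Finite simple groups are generated by two elements \cite{AG,St}, and much recent work asks how generation behaves as one descends their subgroup lattices. Write $H\mleq M$ if $H$ is a maximal subgroup of $M$. We call $H$ a \emph{$t$-maximal} subgroup of a finite group $G$ if there is a chain
\[
H=H_0\mleq H_1\mleq\cdots\mleq H_t=G,
\]
and a \emph{second maximal} subgroup if there is such a chain with $t=2$. Burness, Liebeck and Shalev bounded the number of generators of the maximal subgroups of almost simple groups \cite{BLS13} and, outside some families of rank one, of their second maximal subgroups \cite{BLS17}. Sharp bounds are due to Lucchini, Marion and Tracey \cite{LMT} for maximal subgroups. For second maximal subgroups they are due to Medina Capilla \cite{MC}, when the socle is alternating, classical or sporadic and the intermediate subgroup is not parabolic.

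These results concern the group $H$ itself. A second basic problem concerns the part of the lattice above $H$, and asks for the number $m(G,H)$ of maximal subgroups of $G$ which contain it. This number governs how easily $H$ extends to a generating set of $G$. It is also the invariant through which second maximal subgroups enter the lattice representation problem \cite{BL}. Flavell \cite{Fl} proved that
\begin{equation}\label{eq:flavell}
m(G,H)\leq 1+\max\{|G:K| : H\leq K\mleq G\}
\end{equation}
if $H$ is maximal in \emph{every} maximal subgroup containing it. He asked whether \eqref{eq:flavell} holds for all second maximal subgroups in the sense above, which he calls weak second maximal. Meng and Guo \cite{MG} proved this for solvable groups; see Burness and Meng \cite{BM} for a recent account of the question.

For arbitrary subgroups, Lucchini, Moscatiello and Spiga \cite{LMS} showed that $m(G,H)=O(|G:H|^{3/2})$, extending work of Liebeck, Pyber and Shalev \cite{LPS}. However, \eqref{eq:flavell} fails in this generality. For a large prime $p$, a transposition lies in $2^{p-2}-1$ maximal subgroups of $\Sym(p)$, each of index $O(2^p/\sqrt p)$.

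Our main result is a sharp bound which is valid at every level of the lattice. Let $m_n(G,H)$ be the number of maximal subgroups of $G$ which contain $H$ and have index at most $n$.

\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $c$ with the following property. Let $H$ be a $t$-maximal subgroup of a finite group $G$, and let $n\geq2$. If $n\geq n_0$, or if $G$ is solvable, then
\[
m_n(G,H)\leq 1+n+\cdots+n^{t-1}.
\]
In all cases, $m_n(G,H)$ exceeds this bound by at most $c$.
\end{theorem}

Equality holds for every $t$ and every prime power $n$ when $G=\F_n^t\rtimes\F_n^\times$ and $H=\F_n^\times$, since the overgroups of $H$ then correspond to the subspaces of $\F_n^t$. Taking $t=2$ gives the following.

\begin{corollary}\label{cor:flavell}
Flavell's bound \eqref{eq:flavell} holds for every second maximal subgroup $H$ of every finite group $G$, unless $G/\Core_G(H)$ is one of finitely many non-solvable groups.
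\end{corollary}

We know of no exception to \eqref{eq:flavell}. However, we have not computed $n_0$ or examined the remaining groups, so the corollary falls short of a complete answer to Flavell's question by a finite check. In the other direction, far more than \eqref{eq:flavell} is true for large non-solvable groups.

\begin{theorem}\label{thm:power}
There are absolute constants $C$ and $\gamma>0$ such that, if $H$ is a second maximal subgroup of $G$ and $G/\Core_G(H)$ is not solvable, then $m_n(G,H)\leq Cn^{1-\gamma}$ for all $n$.
\end{theorem}

One cannot take $\gamma>1/2$. Indeed, if $V=\F_q^2$, then $\SL_2(q)$ is second maximal in $(V\oplus V)\rtimes\SL_2(q)$ and lies in $q+1$ maximal subgroups of index $q^2$.

The proofs proceed along a chief series. Abelian chief factors are handled by counting complements, in the manner of Gasch\"utz and Wall \cite{W}. For non-abelian chief factors we first count conjugacy classes of maximal subgroups, as in \cite{LPS,Lub}. This suffices when $t\geq3$. When $t=2$ there is no room to spare, since a single class may contain $n$ subgroups. The following result supplies the necessary saving. Recall that a group is \emph{monolithic} if it has a unique minimal normal subgroup.

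\begin{theorem}\label{thm:fixed}
There is an absolute constant $\delta>0$ with the following property. Let $L$ be a monolithic group with non-abelian socle, and let $H$ be a maximal or second maximal subgroup of $L$. Then $H$ contains an element which fixes at most $|L:K|^{1-\delta}$ points of $L/K$, for every core-free maximal subgroup $K$ of $L$.
\end{theorem}

This does not extend to $t=3$, because $1\mleq C_3\mleq\Alt(4)\mleq\PSL_2(p)$ for infinitely many primes $p$. The proof depends on the classification of finite simple groups, in particular through the character bounds of Larsen and Tiep \cite{LT} and Larsen and Shalev \cite{LaS}. Finally, we obtain two consequences for generation.

\begin{corollary}\label{cor:random}
Let $H$ be a $t$-maximal subgroup of a finite group $G$.
\begin{enumerate}[\upshape(1)]
\item The probability that $H$ and $t+s$ random elements generate $G$ is $1-O(2^{-s})$, with an absolute implied constant.
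\item If $G$ is non-abelian simple and $t=2$, then the probability that $H$ and one random element generate $G$ tends to $1$ as $|G|\to\infty$.
\end{enumerate}
\end{corollary}

The paper is arranged as follows. Section \ref{sec:max} treats chains of subgroups and the maximal subgroups of monolithic groups. In Section \ref{sec:generic} we find elements with few fixed points inside maximal subgroups. Sections \ref{sec:classical}, \ref{sec:alt} and \ref{sec:rest} prove Theorem \ref{thm:fixed}, and Section \ref{sec:count} deduces the other results.

\numberwithin{theorem}{section}

\section{Maximal subgroups of finite groups}\label{sec:max}

All groups are finite unless stated otherwise, and we regard $G$ as a $0$-maximal subgroup of itself. For a non-abelian simple group $T$, we use freely that $\Out(T)$ is solvable and has order at most $\log_2|T|$ (see \cite[Lemma 2.1]{MQR}).

\subsection{Chains and chief factors}

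Recall that $H$ \emph{covers} a chief factor $X/Y$ if $X\leq HY$.

\begin{lemma}\label{lem:chain}
Let $H$ be $t$-maximal in $G$.
\begin{enumerate}[\upshape(1)]
\item If $N\unlhd G$, then $HN/N$ is $b$-maximal in $G/N$ for some $b\leq t$. If $N\nleq H$, we may take $b<t$.
\item $H$ covers all but at most $t$ factors of any chief series of $G$.
\item $G$ is generated by $H$ and $t$ further elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\mleq B$ be consecutive terms of the chain. If $B\cap N\leq A$, then $AN/N\mleq BN/N$. Otherwise $B=A(B\cap N)$, and so $AN=BN$. The second possibility occurs when $A$ is the last term not containing $N$. This proves (1), and (2) follows by induction. For (3), choose one element from each $H_{i+1}\setminus H_i$.
\end{proof}

\subsection{Maximal subgroups of monolithic groups}

Let $L$ be monolithic with non-abelian socle $N=T_1\times\cdots\times T_k$, where $T_i\cong T$ is simple. Put $U_1=N_L(T_1)$, and let $L_1=U_1/C_L(T_1)$, an almost simple group with socle $T_1$. Let $K$ be a core-free maximal subgroup of $L$, and put $D=K\cap N$. By the O'Nan--Scott Theorem \cite{AS,Kov}, $K$ has one of the following types.
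\begin{enumerate}
\item[(P)] $D=X_1\times\cdots\times X_k$, where the $X_i\leq T_i$ are conjugate under $K$, and $1\neq X_1=Y\cap T_1$ for a core-free maximal subgroup $Y$ of $L_1$.
\item[(D)] $D$ is a product of full diagonal subgroups $D_B\leq\prod_{i\in B}T_i$, where $B$ runs over an $L$-invariant partition of $\{1,\dots,k\}$ into parts of size at least $2$.
\item[(TW)] $D=1$, and $K\cap U_1$ induces on $T_1$ a group containing $\Inn(T_1)$. In particular, $L/N$ is not solvable.
\end{enumerate}
In the first two cases $K=N_L(D)$. An almost simple group has only subgroups of type (P), so its maximal subgroups meet the socle non-trivially.

\begin{prop}\label{prop:classes}
For each $\epsilon>0$ there is a constant $C_\epsilon$, independent of $L$, such that
\[
\sum_K|L:K|^{-\epsilon}\leq C_\epsilon,
\]
where $K$ runs over representatives of the conjugacy classes of core-free maximal subgroups of $L$. In particular, at most $C_\epsilon n^\epsilon$ of these classes have index at most $n$.
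\end{prop}

\begin{proof}
Suppose first that $k=1$. We may ignore finitely many groups. If $T$ is of Lie type of rank $r$ over $\F_q$, there are $O(r^6+r\log\log q)$ classes \cite[Theorem 1.2]{GLT}. Each has index at least $q^{ar}$ for an absolute constant $a>0$, by \cite[Sections 5.2, 5.3]{KL}, so the sum is bounded. If $T=\Alt(d)$ with $d$ large, the intransitive subgroups contribute at most $\sum_{1\leq j\leq d/2}\binom dj^{-\epsilon}\leq\sum_{j\geq1}2^{-\epsilon j}$. The transitive maximal subgroups fall into $d^{O(\log d)}$ classes \cite{PS} and have index at least $2^{d/2}$, so their contribution is bounded too.

Now let $k\geq2$. In type (P), the class of $Y$ in $L_1$ determines $D$ up to conjugacy in $N$, and $|L:K|=|L_1:Y|^k$. Hence these classes are covered by the case $k=1$. In the other two types $|L:K|\geq|T|^{k/2}$, so it suffices to show that each type has at most $k^2|\Out(T)|$ classes.

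In type (D), the maximality of $K$ shows that the partition has no proper invariant refinement other than the one into singletons. It is therefore determined by any index $i\neq1$ in the part $B$ containing $1$, so there are at most $k$ choices for it. The stabiliser $U$ of $B$ is primitive on $B$, and so $U_1\mleq U$. Identify $D_B$ with $T_1$ by projection. The action of $K\cap U$ on $D_B$ then defines a homomorphism
\[
\psi\colon U/N\to\Out(T_1)
\]
which extends the natural one on $U_1/N$. Since $U$ is generated by $U_1$ and one element, there are at most $|\Out(T)|$ choices for $\psi$. If $u\in U$ maps $T_1$ to $T_i$, then the isomorphism $T_1\to T_i$ defined by $D_B$ is, up to inner automorphisms, $\psi(u)^{-1}$ followed by conjugation by $u$. Thus $\psi$ determines $D_B$, and hence $D$, up to conjugacy in $N$.

In type (TW), the class of $K$ is determined by the homomorphism
\[
\phi\colon U_1/N\cong K\cap U_1\to\Aut(T_1),
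\]
taken up to conjugacy under $T_1$ (see \cite{AS,GK}). As its image contains $\Inn(T_1)$, the map $\phi$ is the conjugation action on a chief factor of $U_1/N$, transported by an isomorphism with $T_1$. Now $U_1/N$ is an extension of a solvable group by a subgroup of $\Sym(k)$, so a chief series has at most $k^2$ non-abelian factors. Each of these gives at most $|\Out(T)|$ classes.
\end{proof}

\section{Generic elements in maximal subgroups}\label{sec:generic}

We write $\fpr(x,\Omega)$ for the proportion of points of $\Omega$ fixed by $x$, and $\kappa(T)$ for the number of conjugacy classes of $T$. The following theorem collects the results that we quote.

\begin{theorem}\label{thm:quoted}
There are absolute constants $c_0,c_1>0$ such that the following hold for every non-abelian simple group $T$.
\begin{enumerate}[\upshape(1)]
\item \cite[Theorem A]{LT} If $T$ is of Lie type, $x\in T$ and $\chi\in\Irr(T)$, then
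\[
|\chi(x)|\leq\chi(1)^{1-c_0\log|x^T|/\log|T|}.
\]
\item \cite[Theorem 1.3]{LaS} Fix $0<\epsilon<1$. If $d$ is sufficiently large and $x\in\Sym(d)$ has at most $d^{1-\epsilon}$ fixed points, then $|\chi(x)|\leq\chi(1)^{1-\epsilon/3}$ for all $\chi\in\Irr(\Sym(d))$.
\item \cite{LS04,LS05} If $\Gamma$ is $T$ or a symmetric group, then $\sum_{\chi\in\Irr(\Gamma)}\chi(1)^{-2}\leq c_1$.
\item \cite[Theorem 1.1]{LS01} If $A$ is a normal subset of $T$ with $|A|>1$, then $A^j=T$ for all $j\geq c_1\log|T|/\log|A|$.
\item \cite{FG} We have $\kappa(T)\leq|T|^{1/2}$.
\item \cite[Theorem 1.1]{GM} If $W$ is a module for a group $X$ with no trivial composition factor, then the average of $\dim C_W(x)$ over $x\in X$ is at most $\frac12\dim W$.
\end{enumerate}
\end{theorem}

\subsection{Generic elements}

\begin{definition}
An element $x$ of a non-abelian simple group $T$ is \emph{$\delta$-generic} if
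\[
\fpr(x,T/X)\leq|T:X|^{-\delta}\qquad\text{for every subgroup }X\leq T.
\]
\end{definition}

This property is invariant under automorphisms. Take $X=\langle x\rangle$. Then $\fpr(x,T/X)\geq|x^T|^{-1}$, and $|T:X|\geq|T|^{1/2}$ by a theorem of Lucchini \cite[Theorem 2.20]{Is}. Hence
\begin{equation}\label{eq:class}
|x^T|\geq|T|^{\delta/2}\qquad\text{if $x$ is $\delta$-generic.}
\end{equation}

\begin{lemma}\label{lem:criteria}
For each $0<\epsilon<1$ there exists $\delta>0$ such that the following hold.
\begin{enumerate}[\upshape(1)]
\item If $T$ is of Lie type and $|x^T|\geq|T|^\epsilon$, then $x$ is $\delta$-generic.
\item Let $G$ be $\Alt(d)$ or $\Sym(d)$ with $d\geq5$, and let $x\in G$ have at most $d^{1-\epsilon}$ fixed points. Then $\fpr(x,G/K)\leq|G:K|^{-\delta}$ for every core-free subgroup $K$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x\neq1$, it moves a point in every faithful action. This deals with any finite set of groups. So let $\Gamma$ be $T$ or $\Sym(d)$, of large order. By Theorem \ref{thm:quoted}(1),(2) there exists $\eta\in(0,1)$, depending only on $\epsilon$, such that $|\chi(x)|\leq\chi(1)^{1-\eta}$ for all $\chi\in\Irr(\Gamma)$.

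Let $\pi$ be the character of a transitive action of $\Gamma$ of degree $n$. The multiplicity of $\chi$ in $\pi$ is at most $\chi(1)$. Separating the constituents of degree at most $n^{1/5}$ from the others, and using Theorem \ref{thm:quoted}(3), we obtain
\[
\pi(x)\leq\sum_{\chi(1)\leq n^{1/5}}\chi(1)^2+n^{1-\eta/5}\leq c_1n^{4/5}+n^{1-\eta/5}.
\]
The degree of a faithful action tends to infinity with $|\Gamma|$, so the constants can be absorbed into the exponent. When $G=\Alt(d)$, apply this to $\Sym(d)/K$, which has size $2|G:K|$ and contains $G/K$.
\end{proof}

If $T$ is of Lie type of bounded rank, then every non-trivial class has size at least a fixed power of $|T|$, by the bound on indices used in Proposition \ref{prop:classes}. Consequently:
\begin{equation}\label{eq:small}
\parbox{0.85\textwidth}{for each $d_0$ there exists $\delta_0>0$ such that every non-trivial element of $T$ is $\delta_0$-generic, unless $T$ is alternating of degree at least $d_0$ or classical of dimension at least $d_0$.}
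\end{equation}
We fix a sufficiently large absolute constant $d_0$, and call the groups excluded in \eqref{eq:small} \emph{large}.

\subsection{Classical groups}

Let $T$ be a large classical group, with natural module $V$ of dimension $d$ over $\F$. Let $\widehat T\leq\GL(V)$ be the corresponding quasisimple group, and write $\widehat X$ for the preimage in $\widehat T$ of a subgroup $X\leq T$. Put $\overline V=V\otimes\overline\F$, and define
\[
\nu(x)=\min_{\lambda\in\overline\F}\rank(x-\lambda).
\]
This function is well defined on $T$. It is invariant under conjugation and inversion, and satisfies $\nu(xy)\leq\nu(x)+\nu(y)$.

\begin{lemma}\label{lem:support}
Let $0<\epsilon\leq1/4$.
\begin{enumerate}[\upshape(1)]
\item There exists $\delta>0$, depending only on $\epsilon$, such that every $x\in T$ with $\nu(x)\geq\epsilon d$ is $\delta$-generic.
\item If $X\leq\widehat T$ and $\nu(x)<\epsilon d$ for all $x\in X$, then some one-dimensional $X$-module occurs more than $(1-2\epsilon)d$ times as a composition factor of $\overline V$.
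\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume by \eqref{eq:small} that $d$ is large in terms of $\epsilon$. Lift $x$ to $\widehat T$, and let $s=\lfloor\epsilon d/10\rfloor$. We claim that there are vectors $v_1,\dots,v_s$ such that $v_1,xv_1,\dots,v_s,xv_s$ are linearly independent. Suppose that the first $i<s$ pairs span $W$, and that no further pair can be added. Then $xv\in\langle v\rangle+W$ for every $v$ in a complement $W'$ of $W$. It follows that $(x-\lambda)W'\subseteq W$ for some scalar $\lambda$. This gives $\nu(x)\leq4i$, a contradiction.

Next, let $W$ be any subspace of dimension at most $2s$, and let $w\notin W$. By Witt's Lemma, the orbit of $w$ under the pointwise stabiliser of $W$ in $\widehat T$ has length at least $|\F|^{d/2}$. Indeed, in the presence of a form it contains $w+z$ for every singular vector $z$ in a non-degenerate subspace of $\langle W,w\rangle^\perp$ of dimension at least $d-4s-2$.

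Therefore the tuple $(xv_1,\dots,xv_s)$ has at least $|\F|^{sd/2}$ images under the elements $g$ fixing every $v_i$. For such $g$ we have $gxg^{-1}v_i=gxv_i$, so distinct images give distinct conjugates of $x$. Hence $|x^T|\geq|\F|^{sd/2}/d$. As $|T|\leq|\F|^{d^2}$, Lemma \ref{lem:criteria}(1) applies.

For (2), each $x\in X$ has a unique eigenvalue $\lambda(x)$ whose eigenspace has dimension greater than $(1-\epsilon)d$. Two such eigenspaces meet in dimension greater than $d/2$, so $\lambda$ is a homomorphism. Suppose that $\overline V\otimes\lambda^{-1}$ has $e$ trivial composition factors. Applying Theorem \ref{thm:quoted}(6) to the sum of the other factors gives $(1-\epsilon)d<e+(d-e)/2$, as required.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $G$ be almost simple with large classical socle $T$, and let $M$ be a core-free maximal subgroup of $G$. Then one of the following holds.
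\begin{enumerate}
\item[\upshape(R)] $M\cap T$ has a non-abelian composition factor $S$ with $|S|\geq|T|^{1/10}$.
\item[\upshape(I)] There is an irreducible, possibly infinite, group $\widetilde M$ of semilinear maps of $\overline V$ which normalises $\widehat A$ for every normal subgroup $A$ of $M$ contained in $T$. Moreover, every non-trivial such $A$ contains an element $x$ with $\nu(x)\geq d/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M^*$ be the preimage in $\Gamma\mathrm L(V)$ of $M\cap\mathrm{P\Gamma L}(V)$, noting that the latter has index at most $2$ in $M$. Suppose that $M^*$ is reducible, with minimal invariant subspace $W$. By maximality, $M$ is the stabiliser of $W$ or, if $M$ contains a duality, of the pair formed by $W$ and its image. In both cases $M\cap T$ has a classical composition factor of dimension at least $d/3$, by \cite[Section 4.1]{KL}. Comparing orders gives (R).

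Suppose that $M^*$ is irreducible, and let $\widetilde M$ consist of all semilinear maps of $\overline V$ which extend elements of $M^*$. A $\widetilde M$-invariant subspace is Galois invariant, and so is defined over $\F$. Thus $\widetilde M$ is irreducible. By Clifford's Theorem, $\overline V$ is completely reducible under $\widehat A$, and $\widetilde M$ permutes the homogeneous components transitively. If $\nu(x)<d/4$ for all $x\in A$, then Lemma \ref{lem:support}(2) gives a component of dimension greater than $d/2$ on which $\widehat A$ acts by scalars. This component must be $\overline V$, so $A=1$.
\end{proof}

\begin{prop}\label{prop:maxgeneric}
There is an absolute constant $\delta_1>0$ such that every maximal subgroup $M$ of an almost simple group with socle $T$ contains a $\delta_1$-generic element of $T$.
\end{prop}

\begin{proof}
It suffices to treat core-free $M$, since this case also shows that $T$ has a $\delta_1$-generic element. As $M\cap T\neq1$, we may assume by \eqref{eq:small} that $T$ is large.

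If $T=\Alt(d)$, then $M$ has at most two orbits, and $M\cap T$ has at most four. By the orbit-counting lemma, some element of $M\cap T$ has at most four fixed points, and Lemma \ref{lem:criteria}(2) applies.

Let $T$ be classical. In case (R), Theorem \ref{thm:quoted}(5) gives a class of $S$ of size at least $|S|^{1/2}$. Hence some $x\in M\cap T$ has $|x^T|\geq|T|^{1/20}$, and Lemma \ref{lem:criteria}(1) applies. In case (I), take $A=M\cap T$ and use Lemma \ref{lem:support}(1).
\end{proof}

\subsection{Monolithic groups}

We return to a monolithic group $L$ with non-abelian socle $N=T_1\times\cdots\times T_k$.

\begin{definition}
An element $h\in L$ is \emph{active} if either
\begin{enumerate}[(a)]
\item $h\in N$, and all of its coordinates are $\delta_1$-generic; or
\item $h$ moves at least $k/4$ of the factors $T_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:active}
There are absolute constants $\delta_2>0$ and $c_2$ such that every active element $h$ has the following properties.
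\begin{enumerate}[\upshape(1)]
\item $\fpr(h,L/K)\leq|L:K|^{-\delta_2}$ for every core-free maximal subgroup $K$.
\item $|N:C_N(h)|\geq|N|^{\delta_2}$.
\item There is a set $I$ of at least $k/8$ indices such that every element of $\prod_{i\in I}T_i$ is a product of at most $c_2$ elements of the form $(h^{-1})^uh^v$, with $u,v\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), let $I=\{1,\dots,k\}$. In case (b), let $I$ consist of all but one index from each cycle of $h$, so that $|I|\geq k/8$. In the latter case, if $g\in N$ is uniformly random, then the coordinates of $h^{-1}h^g\in N$ indexed by $I$ are independent and uniform. To see this, fix the coordinates of $g$ outside $I$ and solve successively along each cycle.

For (1), let $D=K\cap N$. If $y\in N$, then $\fpr(y,L/K)$ is the probability that a random $N$-conjugate of $y$ lies in $D$. In types (P) and (TW) we have $D=\prod X_i$, and so
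\begin{equation}\label{eq:prod}
\fpr(y,L/K)=\prod_{i=1}^k\fpr(y_i,T_i/X_i).
\end{equation}
In type (D), choose $I'\subseteq I$ which omits at least one index from each part of the partition and satisfies $|I'|\geq|I|/2$. An element of $D$ is determined by its coordinates outside $I'$, so
\begin{equation}\label{eq:diag}
\fpr(y,L/K)\leq\prod_{i\in I'}|y_i^{T_i}|^{-1}.
\end{equation}
Since $|L:K|\leq|T|^k$, case (a) follows from \eqref{eq:class}, \eqref{eq:prod} and \eqref{eq:diag}.

In case (b), note that $h^{-1}h^g$ fixes the common fixed points of $h$ and $h^g$. As $N$ is transitive on $L/K$, this gives
\[
\fpr(h,L/K)^2\leq\frac1{|N|}\sum_{g\in N}\fpr(h^{-1}h^g,L/K).
\]
By \eqref{eq:prod}, the right side is at most $|T_1:X_1|^{-|I|}\leq|L:K|^{-1/8}$ in types (P) and (TW). By \eqref{eq:diag} and Theorem \ref{thm:quoted}(5), in type (D) it is at most $(\kappa(T)/|T|)^{|I'|}\leq|T|^{-k/32}$. This proves (1).

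Part (2) follows from \eqref{eq:class} in case (a). In case (b), $h$ has at most $7k/8$ cycles, so $|C_N(h)|\leq|T|^{7k/8}$.

For (3), put $y=h$ in case (a). In case (b), choose $y=h^{-1}h^g$ with $\delta_1$-generic coordinates on $I$. As $u$ and $v$ range over $\prod_{i\in I}T_i$, the elements $(y^{-1})^uy^v$ form a product $\prod_{i\in I}A_i$ of normal subsets $A_i\subseteq T_i$. By \eqref{eq:class}, each $A_i$ has size at least $|T|^{\delta_1/2}$. Now apply Theorem \ref{thm:quoted}(4).
\end{proof}

If $A$ is a non-abelian chief factor of a group $M$, then $M/C_M(A)$ is monolithic with socle isomorphic to $A$. We say that $h\in M$ is \emph{active on $A$} if its image in this quotient is active.

\begin{lemma}\label{lem:findactive}
Let $H\mleq M$, and let $M_0\unlhd M$ with $M/M_0$ solvable. For every non-abelian chief factor $A$ of $M$, some element of $H\cap M_0$ is active on $A$.
\end{lemma}

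\begin{proof}
Let $C=C_M(A)$ and $L=M/C$, and let $N$ be the socle of $L$. The image $L_0$ of $M_0$ contains $N$. If $HC=M$, then the image of $H\cap M_0$ is normal in $L$ with solvable quotient. It therefore contains $N$, and hence an active element.

Otherwise $C\leq H$, the subgroup $K=H/C$ is maximal in $L$, and the image of $H\cap M_0$ is $K\cap L_0$. If $K$ contains $N$, or has type (P) or (D), then $K\cap N$ contains an active element by Proposition \ref{prop:maxgeneric}.

Suppose that $K$ has type (TW). Then $K\cap L_0$ is not solvable, whereas the kernel of $K$ on the factors $T_i$ embeds in $\Out(T)^k$. Thus $K\cap L_0$ acts non-trivially on the factors. Being normal in the transitive group $K$, it has at most $k/2$ orbits. Some element of it therefore moves at least $k/2$ factors.
\end{proof}

Taking $M=M_0=L$ and using Lemma \ref{lem:active}(1) proves Theorem \ref{thm:fixed} for maximal subgroups. It remains to treat second maximal subgroups. We may assume that these do not contain the socle, which itself contains active elements.

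\section{Proof of Theorem \ref{thm:fixed}: classical groups}\label{sec:classical}

In this section and the next, $G$ is almost simple with socle $T$, and $H\mleq M\mleq G$. Put $H_0=H\cap T$ and $M_0=M\cap T$. Since $T$ is transitive in every faithful primitive action of $G$, it suffices to find a $\delta$-generic element in $H_0$, for an absolute constant $\delta>0$. If $T\leq M$, this is Proposition \ref{prop:maxgeneric} applied to $M$. We therefore assume that $M$ is core-free. The first lemma holds for every socle.

\begin{lemma}\label{lem:nontrivial}
We have $H_0\neq1$.
\end{lemma}

\begin{proof}
Suppose that $H_0=1$. As $M_0\neq1$, the maximality of $H$ shows that $M_0$ is a minimal normal subgroup of $M$. By Lemma \ref{lem:findactive} it is abelian, say a $p$-group. Now $N_G(M_0)=M$, so $N_T(M_0)=M_0$. Thus $M_0$ is an abelian self-normalising Sylow $p$-subgroup of $T$. This contradicts Burnside's transfer theorem.
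\end{proof}

\begin{prop}
If $T$ is a large classical group, then $H_0$ contains a $\delta$-generic element, for an absolute constant $\delta>0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:dichotomy}. In case (R), let $A$ be a chief factor of $M$ which is a power of $S$, and choose $h\in H_0$ active on $A$. By Lemma \ref{lem:active}(2),
\[
|h^T|\geq|h^{M_0}|\geq|A|^{\delta_2}\geq|T|^{\delta_2/10},
\]
and Lemma \ref{lem:criteria}(1) applies.

In case (I), it suffices by Lemma \ref{lem:support}(1) to find $h\in H_0$ with $\nu(h)/d$ bounded away from zero. If $H_0$ contains a non-trivial normal subgroup of $M$, then Lemma \ref{lem:dichotomy} provides such an element. So assume that it does not, and let $A\leq M_0$ be a minimal normal subgroup of $M$. Then $M=HA$ and $M_0=H_0A$.

Suppose first that $A$ is abelian. The group $C_{H_0}(A)$ is normal in $HA=M$, and hence is trivial. By Lemma \ref{lem:nontrivial}, $H_0$ acts non-trivially on $A$. The minimality of $A$ shows that either $\widehat A$ is abelian, or $Z(\widehat A)$ consists of scalars.

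If $Z(\widehat A)$ consists of scalars, then each non-scalar $a\in\widehat A$ is conjugate to $\zeta a$ for some scalar $\zeta\neq1$. Hence $\nu(a)\geq d/2$. Choose $h\in H_0$ and $a\in A$ with $[a,h]\neq1$. Then $2\nu(h)\geq\nu([a,h])\geq d/2$.

If $\widehat A$ is abelian, then $\overline V$ is the direct sum of its weight spaces, and $\widetilde M$ permutes these transitively. The groups $\widehat H_0$ and $\widehat M_0$ have the same orbits on the weight spaces. These orbits all have the same length, since $\widetilde M$ normalises $\widehat M_0$. The length is not $1$, as $H_0$ does not centralise $A$. Therefore some $h\in\widehat H_0$ moves at least half of the weight spaces. On the sum of the spaces in a non-trivial cycle of $h$, each eigenspace has at most half the total dimension. Thus $\nu(h)\geq d/4$.

Finally, suppose that $A=S_1\times\cdots\times S_j$ is non-abelian. Choose $h\in H_0$ active on $A$, and let $I$ be as in Lemma \ref{lem:active}(3). The elements $(h^{-1})^uh^v$ with $u,v\in A$ lie in $A$, which embeds in $M/C_M(A)$. So the products in that lemma are valid in $A$ itself, and
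\begin{equation}\label{eq:nu}
\nu(z)\leq2c_2\nu(h)\qquad\text{for all }z\in\prod_{i\in I}S_i.
\end{equation}
The derived subgroup $E$ of $\widehat A$ is a central product of quasisimple groups $E_1,\dots,E_j$. Put $E_I=\prod_{i\in I}E_i$. By Clifford's Theorem, $\overline V$ is a direct sum of non-trivial irreducible $E$-modules. Each summand is non-trivial for some $E_i$, and $E_i\leq E_I^g$ for at least one eighth of the elements $g\in M$. For these $g$, the summand has no trivial composition factor under the normal subgroup $E_I^g$ of $E$.

The total dimension of the non-trivial composition factors of $E_I^g$ on $\overline V$ is independent of $g$, because an automorphism of $\widehat T$ sends $V$ to a field twist of $V$ or of its dual. Averaging over $g$ shows that this dimension is at least $d/8$. Since $E_I$ is perfect, Lemma \ref{lem:support}(2) gives $z\in E_I$ with $\nu(z)\geq d/16$. Now \eqref{eq:nu} yields $\nu(h)\geq d/(32c_2)$.
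\end{proof}

\section{Proof of Theorem \ref{thm:fixed}: alternating groups}\label{sec:alt}

Let $G$ be $\Alt(d)$ or $\Sym(d)$ with $d\geq d_0$, and let $H\mleq M\mleq G$ with $M$ core-free. By Lemma \ref{lem:criteria}(2), the following is sufficient.

\begin{prop}
For an absolute constant $\epsilon>0$, some element of $H$ has at most $d^{1-\epsilon}$ fixed points.
\end{prop}

\begin{proof}
Suppose that $M$ is intransitive. On each of its two orbits it induces an alternating or symmetric group, and $H$ induces either the same group or a maximal subgroup of it. Hence $H$ has at most six orbits, and some element of $H$ fixes at most six points.

Suppose that $M=(\Sym(a)\wr\Sym(b))\cap G$ is imprimitive, with base group $B$. The group $B$ contains an element with at most two fixed points, so we may assume that $B\nleq H$. Then $M=HB$, and $H$ is transitive on the blocks. Some element of $H$ therefore fixes no block, and so fixes no point.

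Suppose that $M=\AGL_e(p)\cap G$, with translation subgroup $W$. If $W\leq H$, take a non-trivial translation. Otherwise $M=HW$, so $H$ contains an element whose linear part is the square of a Singer cycle. This element has exactly one fixed point.

In the remaining cases, $M$ is primitive and has a non-abelian minimal normal subgroup $A$. By Lemma \ref{lem:findactive}, some $h\in H$ is active on $A$. If $C_M(A)=1$, then $h$ has at most $d^{1-\delta_2}$ fixed points by Lemma \ref{lem:active}(1). Otherwise $A$ is regular, and by Lemma \ref{lem:active}(2) the element $h$ fixes at most $|C_A(h)|\leq d^{1-\delta_2}$ points.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed}: the remaining groups}\label{sec:rest}

For almost simple groups whose socle is not large, Theorem \ref{thm:fixed} follows from \eqref{eq:small} and Lemma \ref{lem:nontrivial}. This includes the sporadic and exceptional groups. By Lemma \ref{lem:active}(1), the next result completes the proof.

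\begin{prop}
Let $L$ be monolithic with non-abelian socle $N=T_1\times\cdots\times T_k$, where $k\geq2$. If $H\mleq M\mleq L$ and $N\nleq H$, then $H$ contains an active element.
\end{prop}

\begin{proof}
Use bars for images in $\Sym(k)$. By Lemma \ref{lem:chain}(1), $\overline H$ is equal to, or maximal in, the transitive group $\overline L$.

Suppose that $\overline H\neq1$. If $\overline H\unlhd\overline L$, then it has no fixed points. Otherwise $\overline H$ and one of its conjugates generate $\overline L$, so their fixed point sets are disjoint. In either case $\overline H$ fixes at most $k/2$ points, and so has at most $3k/4$ orbits. Some element of $H$ therefore moves at least $k/4$ factors.

Suppose that $\overline H=1$. Then $\overline L$ has prime order, $L/N$ is solvable, and $HN\neq L$. If $N\nleq M$, then $MN=L$, which forces $M\cap N\leq H$. Here $M$ has type (P) or (D), so $M\cap N$ contains an active element.

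This leaves the case $M=HN$, in which every $T_i$ is normal in $M$. We may assume that $T_1\nleq H$. Then $M=HT_1$, so $H\cap N$ projects onto $T_2\times\cdots\times T_k$. Let $C=C_M(T_1)$. If $C\leq H$, then
\[
H\cap N=(H\cap T_1)\times T_2\times\cdots\times T_k,
\]
and Proposition \ref{prop:maxgeneric} applies to $H/C\mleq M/C$. If $HC=M$, then $H\cap N$ also projects onto $T_1$, since $H/(H\cap N)$ is solvable. Thus $H\cap N$ is subdirect in $N$, and so is a product of full diagonal subgroups and factors $T_i$. In both cases $H\cap N$ contains an active element.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:power}}\label{sec:count}

Let $H$ be $t$-maximal in $G$, and let $N$ be a minimal normal subgroup of $G$ with $N\nleq H$. By Lemma \ref{lem:chain}, $HN/N$ is $b$-maximal in $G/N$ for some $b<t$. Write
\begin{equation}\label{eq:split}
m_n(G,H)=m_n(G/N,HN/N)+s_n,
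\end{equation}
so that $s_n$ counts the maximal subgroups of index at most $n$ which contain $H$ but not $N$.

\subsection{A single chief factor}

\begin{lemma}\label{lem:abelian}
If $N$ is abelian, then $s_n\leq n^b$.
\end{lemma}

\begin{proof}
Each subgroup $K$ counted by $s_n$ is a complement to $N$, so we may assume that $|N|\leq n$. By Lemma \ref{lem:chain}(3), $G/N$ is generated by $HN/N$ and cosets $g_1N,\dots,g_bN$. The group $K$ contains a unique element $x_i$ of each $g_iN$, and $K=\langle H,x_1,\dots,x_b\rangle$. Hence there are at most $|N|^b$ possibilities for $K$.
\end{proof}

\begin{prop}\label{prop:nonabelian}
There are absolute constants $C_1$ and $\gamma_1>0$ such that, if $N$ is non-abelian, then $s_n\leq C_1tn^{3/2}$. If in addition $t=2$, then $s_n\leq C_1n^{1-\gamma_1}$.
\end{prop}

\begin{proof}
Write $N\cong T^k$, and put $C=C_G(N)$ and $L=G/C$. Let $K$ be a subgroup counted by $s_n$.

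We first count those $K$ which contain $C$. They correspond to core-free maximal subgroups of the monolithic group $L$. By Proposition \ref{prop:classes}, they fall into at most $C_\epsilon n^\epsilon$ classes, each of size at most $n$. For the first bound take $\epsilon=1/2$. If $t=2$ and such a $K$ exists, then the image of $H$ in $L$ is maximal or second maximal. The conjugates of $K$ containing $H$ correspond to the fixed points of $H$ on $G/K$, and by Theorem \ref{thm:fixed} there are at most $n^{1-\delta}$ of these. In this case take $\epsilon=\delta/2$.

Now suppose that $C\nleq K$, so that $G=KC=KN$. Both $K\cap N$ and $R=K\cap C$ are normal in $G$. Hence $K\cap N=1$ and $|N|=|G:K|\leq n$. By Goursat's Lemma, $(K\cap NC)/R$ is the graph of a $K$-equivariant isomorphism
\[
\theta_K\colon C/R\to N.
\]
In particular, $C/R$ is a chief factor of $G$. Moreover $K=N_G(K\cap NC)$, so $K$ is determined by $R$ and $\theta_K$.

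We claim that there are at most $t$ possibilities for $R$. Suppose that $K_1,\dots,K_r$ give distinct subgroups $R_1,\dots,R_r$, with intersection $R_0$. As the chief factors $C/R_i$ are non-abelian, $NC/R_0$ is a direct product of $r+1$ chief factors of order $|N|$. An element of $NC/R_0$ which lies in every $K_i/R_0$ is determined by its component in $N$. Hence $HR_0/R_0$ meets $NC/R_0$ in at most $|N|$ elements, and so covers at most one of these $r+1$ factors. Lemma \ref{lem:chain}(2) now gives $r\leq t$.

Fix $R$, and let $K$ and $K'$ both give rise to it. The image of $\theta_{K'}\theta_K^{-1}$ in $\Out(N)=\Out(T)\wr\Sym(k)$ centralises the image of $G$. Since $G$ is transitive on the $k$ factors, this centraliser is semiregular on $\Out(T)\times\{1,\dots,k\}$. Its order is therefore at most $k|\Out(T)|\leq\log_2 n$. If $\theta_{K'}\theta_K^{-1}$ is inner, then $K$ and $K'$ are conjugate under $N$. Finally, for $u\in N$ we have $H\leq K^u$ if and only if $u\in C_N(H)$, because $K\cap N=1$. Altogether, the number of subgroups $K$ not containing $C$ is at most
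\[
t\,|C_N(H)|\log_2 n.
\]

As $|C_N(H)|\leq n$, the first bound follows. Suppose that $t=2$. Since $C\nleq HR$, Lemma \ref{lem:chain}(1), applied in $G/R$, shows that the image of $H$ in $L$ is equal to $L$ or is maximal in $L$. It contains an active element by Lemma \ref{lem:findactive}. Thus $|C_N(H)|\leq n^{1-\delta_2}$ by Lemma \ref{lem:active}(2), and the second bound follows.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $t=1$, then $s_n\leq1$. By Proposition \ref{prop:nonabelian}, we may therefore choose absolute constants $n_0$ and $t_0$ such that
\begin{equation}\label{eq:budget}
s_n\leq n^{t-1}
\end{equation}
whenever $N$ is non-abelian and either $n\geq n_0$ or $t\geq t_0$. By Lemma \ref{lem:abelian}, inequality \eqref{eq:budget} always holds when $N$ is abelian.

Suppose that $n\geq n_0$ or that $G$ is solvable. We use induction on $|G|$, the case $t=0$ being trivial. Let $N$ be a minimal normal subgroup of $G$. If $N\leq H$, pass to $G/N$. Otherwise \eqref{eq:split} and \eqref{eq:budget} give
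\[
m_n(G,H)\leq(1+n+\cdots+n^{b-1})+n^{t-1}\leq1+n+\cdots+n^{t-1},
\]
since $b<t$.

In general, the same induction applies except at the steps where \eqref{eq:budget} fails. At such a step $n<n_0$ and $t<t_0$, so $s_n\leq C_1t_0n_0^{3/2}$. As $t$ decreases at each of these steps, there are fewer than $t_0$ of them. Hence we may take $c=C_1t_0^2n_0^{3/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flavell}]
We may assume that $H$ is core-free. Let $H\mleq M\mleq G$, and let $n$ be the largest index of a maximal overgroup of $H$. If \eqref{eq:flavell} fails, then by Theorem \ref{thm:main} the group $G$ is not solvable and $n<n_0$. Moreover, $H$ has a maximal overgroup $K\neq M$, and $H=M\cap K$. Thus $|G:H|\leq n_0^2$, and the order of $G$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Again assume that $H$ is core-free, and let $N$ be a minimal normal subgroup of $G$. Here $b\leq1$, so $m_n(G,H)\leq1+s_n$. By Proposition \ref{prop:nonabelian} we may assume that $N$ is abelian, and that $s_n\geq2$. Then $b=1$ and $|N|\leq n$. Fix a complement $K$ to $N$ containing $H$. Then $H\mleq K$, and $s_n=|Z|$, where $Z$ is the group of cocycles $K\to N$ which vanish on $H$. Put $W=C_K(N)$, a normal subgroup of $G$.

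Suppose that $W=1$. Since $G$ is not solvable, $H\neq1$. If $H\unlhd K$, then the members of $Z$ take values in $C_N(H)=1$, contrary to $s_n\geq2$. Hence $K=\langle H,H^g\rangle$ for some $g\in K$. The subgroups $Z$ and $Z^g$ of $Z^1(K,N)$ then meet trivially. For a faithful irreducible module, Guralnick and Hoffman \cite{GH} proved that $|H^1(K,N)|\leq|N|^{1/2}$. Therefore
\[
|Z|^2\leq|Z^1(K,N)|\leq|N|\,|H^1(K,N)|\leq|N|^{3/2}.
\]

Suppose that $W\neq1$, and let $W_0\leq W$ be a minimal normal subgroup of $G$. Then $K=HW_0$, so restriction embeds $Z$ in $\Hom_K(W_0,N)$. Thus $W_0\cong_K N$, and $|Z|\leq|\End_K(N)|$. The group $H\cap W$ centralises both $W_0$ and $N$, so it is normal in $G$ and hence trivial. Consequently $W=W_0$ is abelian, and $K/W$ is not solvable. It follows that $N$ has dimension at least $2$ over the field $\End_K(N)$, and so $|Z|\leq|N|^{1/2}$.

In both cases $s_n\leq n^{3/4}$, as required.
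\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
For (1), we may assume that $s,t\geq1$. By Theorem \ref{thm:main}, the probability of failure is at most
\[
\sum_{H\leq K\mleq G}|G:K|^{-t-s}\leq\sum_{n\geq2}(2n^{t-1}+c)\,n^{-t-s}=O(2^{-s}).
\]
For (2), let $P$ be the least index of a proper subgroup of $G$. By Theorem \ref{thm:fixed} and Proposition \ref{prop:classes}, the probability of failure is at most
\[
\sum_{H\leq K\mleq G}|G:K|^{-1}\leq\sum_K|G:K|^{-\delta}\leq C_{\delta/2}\,P^{-\delta/2},
\]
where the middle sum is over representatives of the classes of maximal subgroups. This tends to zero as $|G|\to\infty$.
\end{proof}

\end{document}
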